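# A SHORT PROOF OF THE RISK BOUNDS FOR EMPIRICAL BAYES THRESHOLDING OF POSSIBLY SPARSE SEQUENCES

Claude

*Autonomous unpublished manuscript*

A short, self-contained proof is given of the main theorem of Johnstone and Silverman (2004). The theorem says that a threshold chosen by marginal maximum likelihood has uniformly bounded risk and adapts to nearly black classes and $\ell_p$ balls, for $0\le p\le 2$ and $q$th power loss with $0<q\le 2$. It covers every thresholding rule with bounded shrinkage and, if $q>1$, the posterior mean. The proof rests on two observations. The likelihood equation forces the residuals to have a sub-Gaussian empirical distribution, whatever the data, so no probabilistic upper bound on the threshold is needed. For the lower bound on the threshold, one application of the Cauchy–Schwarz inequality reduces every calculation to the case of zero signal. Two of the original assumptions on the prior turn out to be unnecessary, and the remainder term is reduced.

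## 1. Introduction.

**1.1. *The problem and the method.*** Suppose that $X_1,\dots,X_n$ are independent, with $X_i\sim N(\mu_i,1)$, and that the vector $\mu$ is to be estimated. A high threshold works well when few of the $\mu_i$ are appreciable, and a low one when many are. Johnstone and Silverman (2004), referred to below as JS, let the data decide by fitting the prior

$$(1-w)\delta_0+w\gamma, \tag{1}$$

in which $\delta_0$ is an atom at zero and $\gamma$ is a fixed density.

Under (1), the posterior median given an observation $x$ vanishes exactly on an interval $|x|\le t(w)$. Write $\phi$ for the standard normal density, put $g=\gamma\star\phi$, and define $w_n$ by $t(w_n)=\sqrt{2\log n}$. The estimated weight $\hat w$ maximizes

$$\ell(w)=\sum_{i=1}^n\log\{(1-w)\phi(X_i)+wg(X_i)\}$$

over $[w_n,1]$, and the data are thresholded at $\hat t=t(\hat w)$.

**1.2. *Where the simplification comes from.*** The original proof occupies Sections 5–8 of JS. It introduces a pseudothreshold and estimates two moments of the score in several ranges of the signal size. Bernstein's inequality is then applied twice, to bound $\hat t$ from above and from below.

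We omit the upper bound altogether. A large threshold is harmful only if it produces large residuals, and the first-order condition for $\hat w$ shows that

$$n^{-1}\sum_{i=1}^n\exp\{(|X_i|\wedge\hat t)^2/4\}\le C\qquad\text{for every data vector.}$$

This gives the uniform bound on the risk, and it also deals with the large components of a sparse signal.

For the lower bound, we calibrate a comparison weight by the second moment of the score at zero signal. An exact identity then bounds the first moment, so neither moment has to be evaluated. Nonzero signals of all sizes are handled by a single inequality for even functions, which does not involve the prior. The same inequality replaces the study of the risk functions of rules with fixed thresholds.

**1.3. *Related work.*** The closest work is JS itself. We retain its equation for $t(w)$, its approach to pointwise bounds for the posterior mean, its identity for the mean of the score at zero signal, and its idea of bounding $\hat w$ by an exponential inequality for the score at a fixed weight. Whatever we use is proved below. The moment estimates of JS were developed further by Castillo and Mismer (2018), Castillo and Szabó (2020) and Castillo and Roquain (2020), for posterior contraction, credible sets and multiple testing. We know of no earlier proof of the theorem that avoids such estimates.

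The first-order condition in Lemma 2 is the gradient inequality for mixture likelihoods [Lindsay (1983)]. Jiang and Zhang (2009) used it, for the nonparametric maximum likelihood estimator, to bound the fitted density from below at each observation. Here we keep the whole sum rather than a single term. The $\chi^2$ calculation in Lemma 3 is standard in signal detection [Ingster and Suslina (2003)]. Averaging over a random coordinate goes back to Robbins (1951), and truncated second moments are used to measure sparsity by, for example, Jiang and Zhang (2013). The leave-one-out step in Section 7 is modeled on arguments for false discovery rates, as in Benjamini and Yekutieli (2001).

**1.4. *Outline of the paper.*** Section 2 states the theorem, together with a refinement for very sparse signals. Section 3 contains the facts needed about a single observation. Section 4 bounds the risk using the likelihood equation, Section 5 treats the score, and Section 6 completes the proof of the theorem. The refinement is proved in Section 7, and Section 8 contains some remarks.

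## 2. Assumptions and results.

Throughout, $Z$ is a standard normal variable and $J$ is uniform on $\{1,\dots,n\}$, both independent of the data. Constants $B$ and $C$ may depend on $\gamma$, on $q$ and on the constant $b$ in (3), but never on $n$, $w$, $\mu$ or $\eta$. The value of $C$ may change at each appearance. We use the familiar bounds

$$P(|Z|>t)\le e^{-t^2/2}\quad(t\ge0),\qquad P(|Z|>t)\ge\phi(t)/t\quad(t\ge1).$$

**2.1. *The prior.*** We assume that $\gamma$ is a symmetric positive density and that, for some $\Lambda<\infty$,

$$|\log\gamma(u)-\log\gamma(v)|\le\Lambda|u-v|\qquad\text{for all }u,v. \tag{2}$$

This follows from condition (7) of JS. They also assume that $\gamma$ is unimodal, that its tails are no heavier than Cauchy, and that it satisfies their regularity condition (9). None of these is needed for the theorems below.

**2.2. *Estimation rules.*** By a *thresholding rule with bounded shrinkage* we mean a measurable function $\delta(x,t)$ that lies between $0$ and $x$ and, for some $b\ge0$, satisfies

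$$\delta(x,t)=0\ \text{ if }|x|\le t,\qquad |x-\delta(x,t)|\le t+b\ \text{ for all }x\text{ and }t\ge0. \tag{3}$$

This includes all the rules allowed by JS. We write $\tilde\mu(x,w)$ for the posterior mean under (1).

**2.3. *Risk measures and the main result.*** The risk of an estimator is

$$R_q(\hat\mu,\mu)=n^{-1}\sum_{i=1}^nE|\hat\mu_i-\mu_i|^q=E|\hat\mu_J-\mu_J|^q .$$

Given $\eta>0$, put $\alpha=\eta^p$ if $p>0$ and $\alpha=\eta$ if $p=0$. With the convention $|\theta|^0=I[\theta\ne0]$, the sparsity classes are

$$\ell_p[\eta]=\{\mu:E|\mu_J|^p\le\alpha\}.$$

The benchmark is the minimax rate [see Donoho and Johnstone (1994) and Section 2.4 of JS],

$$r_{p,q}(\eta)=\begin{cases}\eta^q,&0<q\le p,\\ \alpha\,(2\log\alpha^{-1})^{(q-p)/2},&0\le p<q.\end{cases}$$

**THEOREM 1.** *Let $0\le p\le2$ and let $\gamma$ be as in Section 2.1. Suppose either that $0<q\le2$ and $\hat\mu_i=\delta(X_i,\hat t)$ for a thresholding rule with bounded shrinkage, or that $1<q\le2$ and $\hat\mu_i=\tilde\mu(X_i,\hat w)$.*

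(a) *For all $n$ and $\mu$, $R_q(\hat\mu,\mu)\le C$.*

(b) *There exist $\eta_0(p,\gamma)>0$ and $n_0(\gamma)$ such that, for $\eta\le\eta_0$ and $n\ge n_0$,*

$$\sup_{\mu\in\ell_p[\eta]}R_q(\hat\mu,\mu)\le Cr_{p,q}(\eta)+Cn^{-1}(\log n)^{1+q/2}. \tag{4}$$

The remainder in Theorem 1 of JS is $n^{-1}(\log n)^{2+(q-p)/2}$. Since $p\le2$, we have $1+q/2\le2+(q-p)/2$, so their theorem follows in every case.

**2.4. *Very sparse signals.*** One further step, which is not needed for Theorem 1, removes another logarithm.

**THEOREM 2.** *The last term of* (4) *may be replaced by $Cn^{-1}(\log n)^{q/2}$.*

In particular, the risk over $\ell_0[\eta]$ is at most $Cr_{0,q}(\eta)$ throughout the range $n^{-1}\le\eta\le\eta_0$. For $\eta<n^{-1}\log^2n$, JS obtain this conclusion by modifying the estimator.

## 3. Proofs of results: a single observation.

**3.1. *The likelihood ratio and the threshold.*** Define

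$$L(x)=\frac{g(x)}{\phi(x)}=2\int_0^\infty\cosh(xu)e^{-u^2/2}\gamma(u)\,du,\qquad M_w(x)=1-w+wL(x).$$

The function $L$ is even and increasing in $|x|$, and $EL(Z)=1$. Since $0<L(0)\le1$, we have $M_w\ge L(0)$.

The inequality $\gamma(u+v)\le e^{\Lambda|v|}\gamma(u)$ is preserved by convolution, so $|g'/g|\le\Lambda$. Hence

$$L(x)/L(y)\le\exp\{\Lambda(y-x)-\tfrac12(y^2-x^2)\},\qquad0\le x\le y. \tag{5}$$

Taking $x=0$ gives

$$e^{y^2/4}\le CL(y). \tag{6}$$

Let $D(x)$ be the integral defining $L(x)$, with $\sinh$ in place of $\cosh$. The posterior probability of a positive mean is $w\{L(x)+D(x)\}/\{2M_w(x)\}$, which exceeds $\frac12$ exactly when $wD(x)>1-w$. So $t(w)$ solves $wD(t)=1-w$, and is a continuous decreasing bijection from $(0,1]$ to $[0,\infty)$. Because $0\le L-D\le1$ on $[0,\infty)$,

$$1-w\le wL(t(w))\le1. \tag{7}$$

We measure the size of a weight by

$$H(w)=P\{|Z|>t(w)\},$$

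which is an increasing bijection of $(0,1]$ onto itself. Note that $H(w_n)\le1/n$.

**3.2. *Properties of the rules.*** Let $d_w(x)$ denote $\delta(x,t(w))$ or, when $q>1$, $\tilde\mu(x,w)$. After the next lemma the two cases need not be distinguished.

**LEMMA 1.** *There are a constant $B$ and even functions $f_w:\mathbb R\to[0,1]$, nondecreasing in $w$, such that for all $x$, $\theta$ and $w\in(0,1]$,*

$$|d_w(x)-x|\le(|x|\wedge t(w))+B, \tag{8}$$

$$|d_w(x)-\theta|^q\le2|\theta|^q+2f_w(x)(|x-\theta|+B)^q, \tag{9}$$

$$Ef_w(Z)\le CH(w). \tag{10}$$

**PROOF.** Write $t=t(w)$. For a thresholding rule, take $B=b$ and $f_w(x)=I[|x|>t]$. The assertions follow from (3) and the fact that $d_w(x)$ lies between $0$ and $x$.

The posterior mean is

$$d_w(x)=a_w(x)\{x+g'(x)/g(x)\},\qquad a_w=wL/M_w .$$

Take $f_w=a_w^q$. Since $|d_w(x)-\theta|\le|\theta|+a_w(x)(|x-\theta|+\Lambda)$, (9) holds for any $B\ge\Lambda$.

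Next, $|d_w(x)-x|\le\{1-a_w(x)\}|x|+\Lambda$, which gives (8) for $|x|\le t$. If $|x|=t+y$ with $y\ge0$, then (7) and (5) give

$$1-a_w(x)\le\frac{1-w}{wL(x)}\le\frac{L(t)}{L(x)}\le e^{\Lambda y-y^2/2}. \tag{11}$$

So (8) holds with $B=\Lambda+\sup_{y\ge0}ye^{\Lambda y-y^2/2}$.

In proving (10) we may assume that $t\ge\max\{1,4q\Lambda/(q-1)\}$, since otherwise $H(w)$ is bounded away from zero. By (7) and the bound $M_w\ge L(0)$, we have $a_w(x)\le CL(x)/L(t)$. For $x=t-y\in[0,t]$ we have $t^2-x^2\ge ty$, so (5) yields

$$a_w(x)^q\phi(x)\le C\phi(t)\exp\{q\Lambda y-\tfrac12(q-1)ty\}\le C\phi(t)e^{-(q-1)ty/4}.$$

Integrating, $Ef_w(Z)\le H(w)+C\phi(t)/t\le CH(w)$. $\square$

## 4. The likelihood equation and the risk.

The following bound is deterministic.

**LEMMA 2.** *For every data vector, $n^{-1}\sum_iL(|X_i|\wedge\hat t)\le2$.*

**PROOF.** Either $\hat w=1$ or $\ell'(\hat w)\le0$. Since $\ell'(w)=\sum_i\{L(X_i)-1\}/M_w(X_i)$ and $L=M_w+(1-w)(L-1)$,

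$$\sum_i\frac{L(X_i)}{M_{\hat w}(X_i)}=n+(1-\hat w)\ell'(\hat w)\le n.$$

The ratio $L(x)/M_{\hat w}(x)$ is nondecreasing in $|x|$, so the sum remains at most $n$ when each $X_i$ is replaced by $|X_i|\wedge\hat t$. By (7), every denominator is then at most $2$. $\square$

**PROPOSITION 1.** *Part* (a) *of Theorem 1 holds. Moreover, for all $\mu$ and all $\tau>0$,*

$$R_q(\hat\mu,\mu)\le25E(|\mu_J|\wedge\tau)^q+50\tau^qEf_{\hat w}(X_J)+Ce^{-\tau^2}. \tag{12}$$

**PROOF.** Put $Y=|X_J|\wedge\hat t$ and $V=|X_J-\mu_J|+Y+B$. By (8), $|\hat\mu_J-\mu_J|\le V$. By Lemma 2 and (6), $Ee^{Y^2/4}\le C$. Since $V^2\le3\{(X_J-\mu_J)^2+Y^2+B^2\}$, the Cauchy–Schwarz inequality gives

$$Ee^{V^2/24}\le e^{B^2/8}\bigl(Ee^{Z^2/4}\,Ee^{Y^2/4}\bigr)^{1/2}\le C.$$

This proves part (a). It also shows that the event $V>5\tau$ contributes at most

$$E\{V^qI[V>5\tau]\}\le e^{-\tau^2}E\{V^qe^{V^2/25}\}\le Ce^{-\tau^2}$$

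to the risk.

Now suppose that $V\le5\tau$. If $|\mu_J|>\tau$, the loss is at most $25\tau^q=25(|\mu_J|\wedge\tau)^q$. If $|\mu_J|\le\tau$, then by (9) it is at most $2(|\mu_J|\wedge\tau)^q+50\tau^qf_{\hat w}(X_J)$. Taking expectations gives (12). $\square$

It remains to bound $Ef_{\hat w}(X_J)$. For a thresholding rule, this is the expected proportion of observations that exceed the threshold.

## 5. The score function.

**5.1. *Reduction to zero signal.*** The signal will enter only through the quantity

$$\rho(\tau)=E\min(1,\mu_J^2/\tau^2).$$

**LEMMA 3.** *Let $h$ be an even function with values in an interval of length one. Suppose that $Eh(Z)^2\le K^2e^{-\tau^2}$, where $K\ge1$ and $\tau>0$. Then, for all $\theta$,*

$$Eh(\theta+Z)\le Eh(Z)+K\min(1,\theta^2/\tau^2).$$

**PROOF.** The case $|\theta|\ge\tau$ is trivial, so let $|\theta|<\tau$. Since $h$ is even, $Eh(\theta+Z)=E\{h(Z)U\}$, where $U=e^{-\theta^2/2}\cosh(\theta Z)$. The variable $U$ has mean $1$ and variance $\cosh(\theta^2)-1=2\sinh^2(\theta^2/2)$. By the Cauchy–Schwarz inequality and the convexity of $\sinh$ on $[0,\infty)$,

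$$E\{h(Z)(U-1)\}\le\sqrt2Ke^{-\tau^2/2}\sinh(\theta^2/2)\le\sqrt2Ke^{-\tau^2/2}\,\frac{\theta^2}{\tau^2}\sinh(\tau^2/2)\le K\frac{\theta^2}{\tau^2}.\qquad\square$$

**5.2. *A lower bound for the threshold.*** Put $\psi_w=1-1/M_w$, so that

$$w\ell'(w)=\sum_i\psi_w(X_i).$$

Define the positive constant $\varepsilon_0=\min\{\frac1{10},E\psi_{1/4}(Z)^2\}$.

**LEMMA 4.** *If $\varepsilon=e^{-\tau^2}$ lies in $[1/n,\varepsilon_0]$, then for all $\mu$,*

$$P\{H(\hat w)>9\varepsilon\}\le\exp\{n\rho(\tau)-n\varepsilon/8\}.$$

**PROOF.** For $0\le w\le\frac14$ we have $M_w\ge\frac34$, so $-\frac13\le\psi_w\le1$. On this range $E\psi_w(Z)^2$ is continuous in $w$, and it vanishes at $w=0$. We may therefore fix $w\in(0,\frac14]$ with $E\psi_w(Z)^2=\varepsilon$.

If $|x|\ge t(w)$, then (7) gives $M_w(x)\ge2(1-w)\ge\frac32$, so $\psi_w(x)\ge\frac13$. Hence $H(w)\le9\varepsilon$. Also $H(w_n)\le1/n\le\varepsilon$. On the event $H(\hat w)>9\varepsilon$ we therefore have both $\hat w>w_n$ and $\hat w>w$. The first inequality gives $\ell'(\hat w)\ge0$, and the second then gives $\ell'(w)\ge0$ by concavity. So it suffices to bound the probability that $\sum_i\psi_w(X_i)\ge0$.

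We have the identity $\psi_w+M_w\psi_w^2=M_w-1$, and $EM_w(Z)=1$. Thus

$$E\psi_w(Z)=-E\{M_w(Z)\psi_w(Z)^2\}\le-\tfrac34\varepsilon.$$

Let $h=e^{\psi_w/2}-1$. This function is even, takes values in $[-\frac16,\frac23]$, and satisfies $|h|\le|\psi_w|$ and $h\le\frac12\psi_w+\frac14\psi_w^2$. Hence $Eh(Z)^2\le\varepsilon$ and $Eh(Z)\le-\varepsilon/8$. Lemma 3 with $K=1$ gives

$$Ee^{\psi_w(X_i)/2}=1+Eh(X_i)\le\exp\{\min(1,\mu_i^2/\tau^2)-\varepsilon/8\}. \tag{13}$$

Multiply over $i$ and apply Markov's inequality. $\square$

## 6. Completion of the proof of Theorem 1.

Choose $\eta_0$ so that $16\alpha\le\varepsilon_0$ for $\eta\le\eta_0$. Choose $n_0\ge3$ so that $16n^{-1}\log n\le\varepsilon_0$ for $n\ge n_0$. Let $\mu\in\ell_p[\eta]$, and write $r=r_{p,q}(\eta)$.

**6.1. *Consequences of sparsity.*** The function $\tau^pe^{-\tau^2}$ decreases on $[1,\infty)$, where it is at most $e^{-\tau^2/2}$. So there is a unique $\tau_1\ge1$ with

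$$\tau_1^pe^{-\tau_1^2}=16\alpha,$$

and it satisfies $\tau_1^2\le2\log\alpha^{-1}$ and $e^{-\tau_1^2}\le\varepsilon_0$. For $1\le\tau\le\tau_1$ we claim that

$$\rho(\tau)\le e^{-\tau^2}/16,\qquad E(|\mu_J|\wedge\tau)^q\le r,\qquad\tau_1^qe^{-\tau_1^2}\le16r. \tag{14}$$

The first bound holds because $p\le2$ implies $\rho(\tau)\le\alpha\tau^{-p}$. If $q>p$, the other two follow from $E(|\mu_J|\wedge\tau)^q\le\alpha\tau_1^{q-p}\le r$. If $q\le p$, they follow from $E|\mu_J|^q\le\eta^q$, which is Jensen's inequality, and from $\alpha\tau_1^{q-p}\le\eta^p\le\eta^q$.

**6.2. *The risk bound.*** Define $\varepsilon$ and $\tau>0$ by

$$\varepsilon=e^{-\tau^2}=\max\{e^{-\tau_1^2},\,16n^{-1}\log n\}.$$

Then $1/n\le\varepsilon\le\varepsilon_0$ and $1\le\tau\le\tau_1$. Let $v$ be the weight with $H(v)=9\varepsilon$. By Lemma 4 and (14),

$$P(\hat w>v)\le e^{-n\varepsilon/16}\le1/n\le\varepsilon.$$

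By (10), $Ef_v(Z)^2\le Ef_v(Z)\le C\varepsilon$. Lemma 3 therefore gives $Ef_v(X_J)\le C\varepsilon+C\rho(\tau)\le C\varepsilon$. Since $f_w$ is nondecreasing in $w$,

$$Ef_{\hat w}(X_J)\le Ef_v(X_J)+P(\hat w>v)\le C\varepsilon.$$

Substituting in (12), we obtain

$$R_q(\hat\mu,\mu)\le25r+C\varepsilon\tau^q. \tag{15}$$

If $\tau=\tau_1$, then $\varepsilon\tau^q\le16r$ by (14). Otherwise $\varepsilon=16n^{-1}\log n$ and $\tau^2\le\log n$, so $\varepsilon\tau^q\le16n^{-1}(\log n)^{1+q/2}$. This proves (4), and with it Theorem 1. $\square$

## 7. Proof of Theorem 2.

Keep the notation of Section 6.1, but now put

$$\varepsilon=e^{-\tau^2}=\max\{e^{-\tau_1^2},1/n\}.$$

It suffices to show again that $Ef_{\hat w}(X_J)\le C\varepsilon$, for then (15) holds with $\varepsilon\tau^q\le16r+n^{-1}(\log n)^{q/2}$.

Let $\hat w_i$ maximize over $[w_n,1]$ the strictly concave function

$$Q_i(w)=\log w+\sum_{j\ne i}\log M_w(X_j).$$

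Then $\hat w_i$ is independent of $X_i$. Also $\hat w_i\ge\hat w$, because

$$wQ_i'(w)=1+\sum_{j\ne i}\psi_w(X_j)>w\ell'(w).$$

For $u\in[\varepsilon,\varepsilon_0]$, repeat the proof of Lemma 4 with $Q_i$ in place of $\ell$ and $u$ in place of $\varepsilon$. The only change is that the $i$th factor (13) is replaced by $e^{1/2}$. Using the first bound in (14), we obtain

$$P\{H(\hat w_i)>9u\}\le\exp\{\tfrac12+nu/16-(n-1)u/8\}\le2e^{-nu/16}.$$

Integrating, and recalling that $\varepsilon\ge1/n$,

$$EH(\hat w_i)\le9\varepsilon+18\int_0^\infty e^{-nu/16}\,du+2e^{-n\varepsilon_0/16}\le C\varepsilon.$$

The function $F_i(x)=Ef_{\hat w_i}(x)$ is even and takes values in $[0,1]$. By (10), $EF_i(Z)^2\le EF_i(Z)\le C\varepsilon$. Independence and Lemma 3 now give

$$Ef_{\hat w}(X_i)\le Ef_{\hat w_i}(X_i)=EF_i(X_i)\le C\varepsilon+C\min(1,\mu_i^2/\tau^2).$$

Average over $i$ and use $\rho(\tau)\le\varepsilon/16$. $\square$

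## 8. Remarks.

**8.1. *The posterior median.*** Bounded shrinkage is a hypothesis of the theorem, here as in JS. For completeness we verify that the posterior median $m(x)$ meets the conditions of Section 2.2 when $\gamma$ is also unimodal. Let $\theta$ have the prior (1), and by symmetry take $x\ge0$. Section 3.1 shows that $m(x)\ge0$, with equality for $x\le t(w)$. Since $\gamma(x+u)\le\gamma(x-u)$ for $u\ge0$, we also have $m(x)\le x$.

Given $x$ and $\theta\ne0$, the density of $\theta-x$ is $\gamma(x+u)\phi(u)/g(x)$, which by (2) is at most $Ce^{\Lambda|u|}\phi(u)$. So $P(\theta\le x-b\mid x,\theta\ne0)<\frac14$ for some $b=b(\gamma)$. By (11), after increasing $b$ we also have $P(\theta=0\mid x)\le\frac14$ whenever $x\ge t(w)+b$. For such $x$ it follows that $m(x)\ge x-b$. For smaller $x$, the bound $x-m(x)\le t(w)+b$ is trivial.

**8.2. *Dependent errors.*** Section 4 makes no use of the independence of the observations. Part (a) of Theorem 1 therefore holds, with the same constant, for any joint distribution of the errors with standard normal marginals.
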